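\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\vP}{\vec{\Phi}}
\newcommand{\vS}{\vec{\Psi}}
\newcommand{\vw}{\vec{w}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vV}{\vec{V}}
\newcommand{\II}{\vec{\mathbb{I}}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{A Short Proof of the Lower Semi-Continuity of the Index in the Viscosity Method.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We give a short proof of Rivi\`ere's theorem on the lower semi-continuity of the Morse index, for critical points of the viscous relaxation of the area converging to a branched minimal immersion. The target is any closed manifold, and the limit may cover its image several times. We cut the test variations into pieces on the source surface, each piece being an ambient vector field restricted to one disc. Up to an error controlled by the viscous term, the Hessian of two such pieces is the integral of a continuous function of the tangent plane, and so it passes to the limit. No second variation formula is needed.}

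\medskip

\noindent{\bf Math. Class. 49Q05, 53A10, 58E12}

\section{Introduction}

Throughout, $M^m\subset\R^Q$ is a closed smooth submanifold, $\pi$ is the nearest point projection onto $M^m$, and $\Sigma$ is a closed oriented surface. Immersions $\vP:\Sigma\to M^m$ are of class $W^{3,2}$, hence $W^{2,4}$ and $C^1$. We write $g_{\vP}$, $\dvol_{\vP}$ and $\II_{\vP}$ for the induced metric, the area element and the second fundamental form in $M^m$. The {\it viscosity method} of \cite{Ri1} replaces the area by
\[
A^\sigma(\vP):=\Area(\vP)+\sigma^2F(\vP),\qquad F(\vP):=\int_\Sigma\big(1+|\II_{\vP}|^2\big)^2\,\dvol_{\vP}.
\]

A {\it variation} of $\vP$ is a $W^{3,2}$ section of $\vP^*TM^m$. For two variations $\vw,\vw'$ we set
\begin{equation}\label{hess}
\vP_{s,t}:=\pi(\vP+s\vw+t\vw'),\qquad D^2A^\sigma(\vP)(\vw,\vw'):=\p_s\p_t\big|_{0}\,A^\sigma(\vP_{s,t}),
\end{equation}
where $|_0$ means evaluation at $s=t=0$. The density of $A^\sigma$ is a smooth function of the $2$-jet, polynomial of degree four in the second derivatives, so the derivatives may be taken under the integral sign. At a critical point the symmetric bilinear form (\ref{hess}) is the Hessian. The supremum of the dimensions of the subspaces on which it is negative definite is denoted by $\Ind^\sigma(\vP)$.

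Let now $\vS:S\to M^m$ be a smooth conformal, possibly branched, minimal immersion of a closed Riemann surface, which need not be connected. Its second variation is
\[
D^2\!\Area(\vS)(\vw,\vw'):=\int_S\p_s\p_t\big|_{0}\,\dvol_{\vS_{s,t}},
\]
with the derivatives taken pointwise, away from the branch points. This bilinear form is continuous\footnote{Let $e_1,e_2$ be orthonormal for $g_{\vS}$ at $x$, and let $\vu=s\vw+t\vw'$. Near $s=t=0$ the ratio $\dvol_{\vS_{s,t}}/\dvol_{\vS}$ at $x$ is a smooth function of $(\vS,d\vS(e_1),d\vS(e_2))$, which ranges in a compact set, and of $(\vu,d\vu(e_1),d\vu(e_2))$. The integrand is therefore bilinear and bounded by $C(|\vw|+|d\vw|_{g_{\vS}})(|\vw'|+|d\vw'|_{g_{\vS}})\,\dvol_{\vS}$. Continuity follows because $d\vS$ is bounded and the Dirichlet integral is conformally invariant.} on the space of $W^{1,2}$ sections of $\vS^*TM^m$. We denote its index on that space by $\Ind(\vS)$.

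The limit $\sigma\to0$ is described by the following compactness theorem of Rivi\`ere \cite[Theorem I.1 and Section III]{Ri1}, completed by the regularity theory of Pigati and Rivi\`ere \cite{PR1}. For its last assertion see also \cite[Corollary 1.3]{PR2}.

\begin{Th}[\cite{Ri1}, \cite{PR1}]\label{th-comp}
Let $\sigma_k\to0$, and let $\vP_k:\Sigma\to M^m$ be critical points of $A^{\sigma_k}$ with
\begin{equation}\label{entropy}
\sup_kA^{\sigma_k}(\vP_k)<\infty\qquad\mbox{and}\qquad\sigma_k^2\log(\sigma_k^{-1})\,F(\vP_k)\to0.
\end{equation}
Along a subsequence, the associated varifolds converge to a parametrized stationary varifold $(S,\vS,N)$, where $\vS:S\to M^m$ is as above and $N$ is a locally constant positive integer on $S$. If $N\equiv1$, the convergence is strong in the bubble tree sense. In particular:
\begin{itemize}
\item[{\rm(B)}] There is a finite set $Z\subset S$, containing the branch points, with the following property. For every open set $U\Subset S\setminus Z$ there are, for large $k$, $C^1$ embeddings $\phi_k:U\to\Sigma$ such that $\vP_k\circ\phi_k\to\vS$ strongly in $W^{1,2}(U,\R^Q)$.\hfill$\Box$
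\end{itemize}
\end{Th}

Here $\phi_k$ collects the charts of the thick parts and of the bubbles, whose images are disjoint. Theorem~\ref{th-comp} says nothing about second variations. It is the starting point of \cite{Ri3}, and it is ours as well. Our purpose is to reprove the index theorem of that paper (Theorem I.4 in the arXiv version).

\begin{Th}\label{th-main}
Let $\vP_k$ be the subsequence given by Theorem~\ref{th-comp}, with limit $(S,\vS,N)$. If $N\equiv1$, then
\[
\Ind(\vS)\le\liminf_{k\to\infty}\,\Ind^{\sigma_k}(\vP_k).
\]
\hfill$\Box$
\end{Th}

\begin{Rm}\rm
In \cite{Ri3} the indices are computed modulo reparametrizations, that is, modulo tangential fields $d\vP\cdot X$. This gives the same number $\Ind^\sigma(\vP)$. Indeed, a critical point is smooth in a suitable parametrization (see \cite{KLL}, \cite{BR}). If $\psi_t$ is the flow of a smooth vector field $X$ on $\Sigma$, then $DA^\sigma(\vP\circ\psi_t)=0$ for all $t$. Differentiating at $t=0$ shows that $d\vP\cdot X$ lies in the kernel of the Hessian, and dividing by a subspace of the kernel does not change the index. For $\vS$ we allow all $W^{1,2}$ sections, so our left-hand side is at least that of \cite{Ri3}. The Hilbert manifold structure on the quotient, which is the other subject of \cite{Ri3}, is neither used nor reproved here.\hfill$\Box$
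\end{Rm}

\begin{Rm}\rm
The proof uses only (B) and $\sigma_k^2F(\vP_k)\to0$. The condition $N\equiv1$ does not prevent $\vS$ from being a multiple cover of its image. By \cite{PR2} it always holds under (\ref{entropy}). Together with \cite{Mi}, Theorem~\ref{th-main} bounds the index of a min-max surface by the number of parameters.\hfill$\Box$
\end{Rm}

Lower semi-continuity of the index in the viscosity method was proved for geodesics in \cite{MR}, and for surfaces in \cite{Ri2} under a bound which forces the limit to be embedded. For an embedded limit one can test with vector fields of $M^m$, as is customary under varifold convergence (see for instance \cite{MN}). In general such fields cannot tell apart sheets of $\vS$ with the same image. The proof in \cite{Ri3}, written out for $M^m=S^m$, deals with this by localizing in the target. It takes a partition of unity of $M^m$, labels and enlarges the sheets above each support, glues test fields from them, and projects these onto $TM^m$. It then shows that the test fields converge, passes to the limit in each term of the formula for $D^2\!\Area$ by means of the conformal factors, and estimates $D^2F$ by computing it in full.

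We localize in the source instead. By bilinearity only two discs have to be considered at a time, and on each of them $\vS$ is an embedding, so there are no sheets to label. On the intersection of the two discs the deformation (\ref{hess}) is a composition with diffeomorphisms of $M^m$ that do not depend on $k$. Under such a composition the area element is multiplied by a function of the tangent plane, and the second fundamental form undergoes an affine map. These two facts replace both second variation formulas. The convergence of the test fields and the conformal structures of the $\vP_k$ play no role.

Several ideas are taken from earlier work. Restricting an ambient field to a domain whose boundary is mapped away from its support is the device behind the parametrized stationary varifolds of \cite{Ri1} and \cite{PR1}. Its use for the index, after a logarithmic cut-off near $Z$, is due to \cite{Ri3}. We select the boundary by the classical Courant--Lebesgue slicing argument. The bound on $D^2F$ that we need is a form of \cite[Lemma A.1]{Ri3}, for which we give a different proof. The simplifications that ambient fields bring to the first variation were stressed by Pigati \cite{Pi}.

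Section II contains the proof of Theorem~\ref{th-main}. The two facts on ambient deformations are proved in the appendix.

\section{A Proof of Theorem~\ref{th-main}.}

Let $G$ be the compact manifold of pairs $(y,P)$, where $y\in M^m$ and $P\subset T_yM^m$ is a $2$-plane. For an immersion $\vP$, let $\tau_{\vP}(x)\in G$ be its tangent plane at $x$.

Fix for the moment an open set $U\Subset S\setminus Z$. Let $\phi_k$ be given by (B), and put $\vS_k:=\vP_k\circ\phi_k$. We call a smooth section $\vw$ of $\vS^*TM^m$ {\it elementary} if there is a closed coordinate disc $\overline{B}_2\subset U$ on which $\vS$ is an embedding, and such that $\supp\vw$ lies in the concentric open disc $B_1$. We first carry elementary sections over to $\vP_k$.

\begin{Lm}\label{lm-disc}
Let $\vw$ be elementary. There are a smooth vector field $\vV$ tangent to $M^m$ and, for large $k$, open discs $D_k$ with $B_1\subset D_k\subset B_2$, such that $\vw=\vV\circ\vS$ on $B_2$ and
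\[
\vw_k:=\begin{cases}\vV\circ\vP_k&\mbox{on }\phi_k(D_k),\\ 0&\mbox{elsewhere on }\Sigma\end{cases}
\]
is a variation of $\vP_k$ with compact support in $\phi_k(D_k)$.\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of Lemma~\ref{lm-disc}.} Since $\vS$ embeds $\overline B_2$, there is a smooth vector field $\vV$ on $M^m$ with $\vV\circ\vS=\vw$ on $\overline B_2$. The compact sets $\vS(\supp\vw)$ and $\vS(\overline B_2\setminus B_1)$ are disjoint. After multiplying $\vV$ by a cut-off function equal to $1$ on the first one, we may assume that $\supp\vV$ is at distance at least $d>0$ from the second.

Let $\vu_k:=\vS_k-\vS$. In polar coordinates we have $\max_{\p B_r}|\vu_k|\le\int_0^{2\pi}(|\vu_k|+|\p_\theta\vu_k|)\,d\theta$, and therefore
\[
\int_1^2\max_{\p B_r}|\vu_k|\,dr\le\int_{B_2}\big(|\vu_k|+|\nabla\vu_k|\big)\,dx\longrightarrow0.
\]
For large $k$ we can thus choose $r_k\in(1,2)$ with $|\vu_k|<d$ on $\p B_{r_k}$. Set $D_k:=B_{r_k}$. Then $\vS_k(\p D_k)$ does not meet $\supp\vV$, so the compact set $\phi_k\big(\overline D_k\cap\vS_k^{-1}(\supp\vV)\big)$ is contained in the open set $\phi_k(D_k)$. The field $\vw_k$ vanishes outside this compact set and equals $\vV\circ\vP_k$ on the open set. Hence it is of class $W^{3,2}$.\hfill$\Box$

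\begin{Lm}\label{lm-limit}
Let $\vw,\vw'$ be elementary, and let $\vw_k,\vw_k'$ be given by Lemma~\ref{lm-disc}. Then
\[
\lim_{k\to\infty}D^2A^{\sigma_k}(\vP_k)(\vw_k,\vw_k')=D^2\!\Area(\vS)(\vw,\vw').
\]
\hfill$\Box$
\end{Lm}

\noindent{\bf Proof of Lemma~\ref{lm-limit}.} Let $\vV,D_k$ and $\vV',D_k'$ be the corresponding fields and discs, and let $\Omega_k:=D_k\cap D_k'$. Consider the deformation $\pi(\vP_k+s\vw_k+t\vw_k')$. Near any point outside $\phi_k(\Omega_k)=\phi_k(D_k)\cap\phi_k(D_k')$ it is independent of $s$ or of $t$, so the mixed derivative of the density of $A^{\sigma_k}$ vanishes there. On $\phi_k(\Omega_k)$ it equals $f_{s,t}\circ\vP_k$, where
\[
f_{s,t}(y):=\pi\big(y+s\vV(y)+t\vV'(y)\big).
\]
Lemma~\ref{lm-amb} provides $q\in C^0(G)$ and a constant $C$, both independent of $k$, such that
\begin{equation}\label{eq-k}
\Big|D^2A^{\sigma_k}(\vP_k)(\vw_k,\vw_k')-\int_{\Omega_k}q(\tau_{\vS_k})\,\dvol_{\vS_k}\Big|\le C\,\sigma_k^2F(\vP_k)\longrightarrow0.
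\end{equation}
The sections $\vw,\vw'$ are supported in $D_k,D_k'$, where they equal $\vV\circ\vS$ and $\vV'\circ\vS$ respectively. So the same argument applies to $\vS$ and gives, for every large $k$,
\begin{equation}\label{eq-lim}
D^2\!\Area(\vS)(\vw,\vw')=\int_{\Omega_k}q(\tau_{\vS})\,\dvol_{\vS}.
\end{equation}
In the coordinate disc $B_2\supset\Omega_k$ of $\vw$, the two integrands are $H(\vS_k,\nabla\vS_k)\,dx$ and $H(\vS,\nabla\vS)\,dx$. Here, for $p_1,p_2\in T_yM^m$,
\[
H(y,p_1,p_2):=q\big(y,\operatorname{span}(p_1,p_2)\big)\,|p_1\wedge p_2|,
\]
with $H:=0$ when $p_1\wedge p_2=0$. The function $H$ is continuous and satisfies $|H|\le\|q\|_\infty|p_1||p_2|$. By (B), every subsequence of $(\vS_k,\nabla\vS_k)$ has a further subsequence which converges almost everywhere and is dominated in $L^2(B_2)$. Dominated convergence gives $H(\vS_k,\nabla\vS_k)\to H(\vS,\nabla\vS)$ in $L^1(B_2)$. The difference between the integrals in (\ref{eq-k}) and (\ref{eq-lim}) therefore tends to zero.\hfill$\Box$

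\medskip

\noindent{\bf End of the proof of Theorem~\ref{th-main}.} Let $n\le\Ind(\vS)$ be a positive integer. Choose sections $\vw^1,\dots,\vw^n$ for which the matrix
\[
\mathcal{Q}:=\big(D^2\!\Area(\vS)(\vw^i,\vw^j)\big)_{1\le i,j\le n}
\]
is negative definite. This condition is open in $W^{1,2}$. Smooth sections vanishing near $Z$ are dense in $W^{1,2}$, since a logarithmic cut-off between the radii $\delta$ and $\sqrt\delta$ has Dirichlet energy $O(1/|\log\delta|)$. We may therefore assume that the $\vw^i$ are smooth, with compact support in some open set $U\Subset S\setminus Z$.

On $U$ the map $\vS$ is an immersion, hence locally an embedding. A partition of unity on $U$ thus writes each $\vw^i$ as a finite sum of elementary sections. Apply Lemma~\ref{lm-disc} to each summand, and let $\vw^i_k$ be the sum of the resulting variations of $\vP_k$. By Lemma~\ref{lm-limit} and bilinearity,
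\[
\big(D^2A^{\sigma_k}(\vP_k)(\vw^i_k,\vw^j_k)\big)_{1\le i,j\le n}\longrightarrow\mathcal{Q}.
\]
For large $k$ the matrix on the left is negative definite. The $\vw_k^i$ are then linearly independent, and $\Ind^{\sigma_k}(\vP_k)\ge n$. As $n\le\Ind(\vS)$ was arbitrary, the theorem follows.\hfill$\Box$

\appendix
\section{Appendix}

\begin{Lm}\label{lm-amb}
Let $f_{s,t}:M^m\to M^m$ be a smooth family of maps with $f_{0,0}=\mathrm{id}$. There are $q\in C^0(G)$ and $C>0$, depending only on this family, such that every $W^{2,4}$ immersion $\vP$ of a surface into $M^m$ satisfies, almost everywhere,
\begin{align}
\p_s\p_t\big|_0\,\dvol_{f_{s,t}\circ\vP}&=q(\tau_{\vP})\,\dvol_{\vP},\label{amb-1}\\[1mm]
\Big|\,\p_s\p_t\big|_0\Big[\big(1+|\II_{f_{s,t}\circ\vP}|^2\big)^2\,\dvol_{f_{s,t}\circ\vP}\Big]\Big|&\le C\,\big(1+|\II_{\vP}|^2\big)^2\,\dvol_{\vP}.\label{amb-2}
\end{align}
\hfill$\Box$
\end{Lm}

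\noindent{\bf Proof of Lemma~\ref{lm-amb}.} For small $(s,t)$ the map $f:=f_{s,t}$ is a diffeomorphism. Fix a point $x$, write $\tau=\tau_{\vP}(x)=(y,P)$, and identify the tangent plane of the surface at $x$ with $P$ through $d\vP$. The metric $g_{f\circ\vP}(x)$ is the restriction to $P$ of the pull-back by $f$ of the metric of $M^m$. It is therefore a smooth function of $(s,t,\tau)$ alone. In particular $\dvol_{f\circ\vP}=J(s,t,\tau)\,\dvol_{\vP}$ with $J$ smooth, and (\ref{amb-1}) holds with $q:=\p_s\p_t|_0J$.

For $X,Y\in P$, the chain rule gives
\[
\II_{f\circ\vP}(X,Y)=\Big[df\big(\II_{\vP}(X,Y)\big)+\nabla df(X,Y)\Big]^\perp,
\]
where $\perp$ is the orthogonal projection of $T_{f(y)}M^m$ onto the normal space of $df(P)$. The right-hand side is affine in $\II_{\vP}$, with coefficients that are smooth functions of $(s,t,\tau)$. Hence
\[
\big(1+|\II_{f\circ\vP}|^2\big)^2\,\dvol_{f\circ\vP}=\mathcal{P}_{s,t,\tau}(\II_{\vP})\,\dvol_{\vP},
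\]
where $\mathcal{P}_{s,t,\tau}$ is a polynomial of degree at most four, independent of $\vP$, whose coefficients are smooth in $(s,t,\tau)$. Since $G$ is compact, $\p_s\p_t|_0\mathcal{P}_{s,t,\tau}$ is a polynomial of degree at most four with coefficients bounded uniformly in $\tau$. This is (\ref{amb-2}).\hfill$\Box$

\end{document}
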